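\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\RL}{\mathrm{L}}
\newcommand{\Cc}{\mathcal{C}_0^\infty}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ass}[1]{\textup{(\textsf{#1})}}
\newcommand{\av}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Single-Scale Proof of Spectral Localization\\
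by Gaussian Random Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Fischer, Leschke and M\"uller that
a magnetic Schr\"odinger operator on $\R^d$ with a Gaussian random potential
has almost surely only pure-point spectrum far below zero and, if the disorder
is weak, below any prescribed negative energy. Their multi-scale analysis is
replaced by one linear inequality for moments of the infinite-volume resolvent.
This inequality comes from a local energy estimate and an average over a single
Gaussian variable. The covariance function only has to be non-negative and to
decay like $|x|^{-\zeta}$ with some $\zeta>2d$. H\"older continuity and mixing
conditions are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Disorder can trap a quantum particle, as Anderson \cite{And58} predicted in
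1958. One mathematical expression of this effect is spectral localization: in
some range of energies the Hamiltonian has, with probability one, a complete
set of eigenfunctions. For amorphous solids the disorder is often modelled by a
homogeneous Gaussian random field; see the survey \cite{LeMu03}. Such a field is
awkward to handle. It is unbounded, it is not built from independent local
variables, and its restriction to a small cube may determine it everywhere.

This paper deals with the operators
\begin{equation}\label{formalH}
  H(\sigma V)=\frac12\,(\ii\nabla+a)^2+\sigma V
\end{equation}
on $\RL^2(\R^d)$, $d\ge1$, where $a$ is a non-random vector potential, $V$ is a
centred homogeneous Gaussian field and $\sigma>0$ is the strength of the
disorder. Fischer, Leschke and M\"uller \cite{FiLe00} proved spectral
localization for \eqref{formalH} at sufficiently low energies and, for small
$\sigma$, below any given negative energy. We give a much shorter proof of
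their theorem, under weaker hypotheses; see Theorem~\ref{maintheo}.

The proof in \cite{FiLe00} is a multi-scale analysis. This method is due to
Fr\"ohlich and Spencer \cite{FrSp83}, and it was adapted to correlated
potentials in \cite{DrKl91} and developed for continuous space in
\cite{CoHi94}. For \eqref{formalH} it requires a Wegner estimate \cite{FiHu97},
initial estimates based on a Combes--Thomas bound and a maximal inequality, and
either a mixing condition or a different finite-range approximation of $V$ on
each scale. An infinite-volume limit and a version of the Simon--Wolff argument
\cite{SiWo86} then yield the theorem. Later Ueki \cite{Uek04} obtained
exponential and dynamical localization for a class of Gaussian potentials,
again from a Wegner estimate and a multi-scale analysis, namely that of
\cite{GeKl01}.

On the lattice there is a simpler route, the fractional-moment method of
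Aizenman and Molchanov \cite{AiMo93}; see also \cite{Aiz94,Gra94}. Aizenman,
Elgart, Naboko, Schenker and Stolz \cite{AiEl06} carried it over to continuous
space, and a streamlined version for $d\le3$ is in \cite{BoNa06}. In method
these two papers are closest to the present one. They treat alloy-type
potentials which are independent at a distance, and they rest on a weak-$\RL^1$
estimate for operator-valued functions. We are not aware of an earlier
fractional-moment proof for Gaussian potentials in continuous space.

Our argument has two steps. Let $\psi=(H(\sigma V)-E-\ii\eta)^{-1}\varphi$ with
$E<0$. First, an energy estimate bounds the norm of $\psi$ on a cube by a small
multiple of its norm on the adjacent cubes, plus finitely many scalar products
of $\psi$ with \emph{non-random} functions. Their number and their coefficient
are controlled by a local $\RL^d$-norm of $V$. Second, a power of this norm is
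bounded by an integral of powers of single Gaussian variables, and each of them
can be removed from the expectation by averaging over it alone. Varying such a
variable changes the potential everywhere, but only in proportion to the
covariance function. Long-range correlations therefore do no more than give a
summable tail to the kernel of a convolution inequality. No independence of
distant events is used.

Several ingredients are borrowed. The scheme of a decoupling lemma followed by
iteration is that of \cite{AiMo93,Aiz94}, and the comparison of two values of
one random variable is the re-sampling idea of \cite{Aiz94,AiEl06}. The passage
from fractional to second moments, and from there to pure-point spectrum, is
modelled on Graf \cite{Gra94}. Splitting one variable off the Gaussian field
follows \cite{FiHu97,FiLe00}. What we believe to be new is the reduction to
scalar products in Lemma~\ref{locLemma} and its combination with the decoupling
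in Lemma~\ref{gaussLemma}.

Section~\ref{defSec} describes the model, states the theorem and lists the
textbook results that we quote. Section~\ref{detSec} contains the deterministic
estimates and Section~\ref{ppSec} a criterion for pure-point spectrum. The
Gaussian field enters only in Section~\ref{proofSec}, where the proof is
completed.

\section{Basic Definitions and Main Result}\label{defSec}

\subsection{Magnetic Schr\"odinger Operators}

We write $\Lambda_l(x)$ for the open cube in $\R^d$ with centre $x$ and edges
of length $l$ parallel to the axes, and $\|\cdot\|_{p;\Lambda}$ for the norm of
$\RL^p(\Lambda)$. The norm of $\RL^2(\R^d)$ is $\|\cdot\|$, and its scalar
product $\langle\cdot,\cdot\rangle$ is linear in the second argument. Functions
on a cube are extended by zero. As in \cite{FiLe00}, the vector potential
$a:\R^d\to\R^d$ is any continuously differentiable field with $\nabla\cdot a=0$.
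We put $\Pi:=\ii\nabla+a$.

\begin{definition}
A function $v:\R^d\to\R$ is \emph{admissible} if it lies in
$\RL^p_{\mathrm{loc}}(\R^d)$ for all $p<\infty$ and $\frac12\Pi^2+v$ is
essentially self-adjoint on $\Cc(\R^d)$. The closure of this operator is then
denoted by $H(v)$.
\end{definition}

\begin{remark}
Adding a bounded real function preserves admissibility. Since $\Cc(\R^d)$ is a
common core, the resolvent of $H(v)$ depends strongly continuously on the
admissible function $v\in\RL^2_{\mathrm{loc}}(\R^d)$
\cite[Thm.~VIII.25]{ReSi80}. This gives the measurability of all integrands
below.
\end{remark}

\subsection{Gaussian Random Potentials and Main Result}

\begin{definition}
A \emph{Gaussian random potential} is a real, centred, homogeneous and jointly
measurable Gaussian field $V$ on $\R^d$ whose covariance function
$C(x):=\bbE\{V(x)V(0)\}$ is continuous at the origin, with $C(0)>0$.
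\end{definition}

The Gaussian random potential with covariance function $\sigma^2C$ is
$\sigma V$. Its realizations are almost surely admissible, by
\cite[proof of Prop.~V.3.2]{CaLa90} and \cite[Thm.~2.5]{HiSt92}. This standard
fact defines the operator \eqref{formalH}, exactly as in \cite{FiLe00}. We
consider two properties of the covariance function.

\begin{itemize}
\item[\ass{P}] $C(x)\ge0$ for all $x\in\R^d$.
\item[\ass{A}] There are $C_0<\infty$ and $\zeta>2d$ such that
  $|C(x)|\le C_0(1+|x|)^{-\zeta}$ for all $x\in\R^d$.
\end{itemize}

The spectrum of a self-adjoint operator is called \emph{only pure point} in a
Borel set if the corresponding spectral subspace is spanned by eigenvectors.

\begin{theorem}\label{maintheo}
Let $V$ be a Gaussian random potential on $\R^d$ with the properties \ass{P}
and \ass{A}.
\begin{enumerate}
\item For every $\sigma>0$ there is a finite $E_0<0$ such that the spectrum of
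  $H(\sigma V)$ is almost surely only pure point in $]-\infty,E_0]$.
\item For every $E_0<0$ there is $\sigma_0>0$ such that the same conclusion
  holds for each $\sigma\in\,]0,\sigma_0]$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) Theorem~\ref{maintheo} contains the main theorem of \cite{FiLe00}, which
has the same conclusions under either of two hypotheses. The first consists of
\ass{P}, the bound in \ass{A} with $\zeta>4d+3/2$, a H\"older condition and a
strong-mixing condition. The second requires
$C(x)=\int\dd^dy\,\gamma(x+y)\gamma(y)$ with a H\"older continuous function
obeying $0\le\gamma(x)\le\gamma_0(1+|x|)^{-\zeta}$ for some $\zeta>13d/2+1$.
One of $|y|$ and $|x+y|$ is at least $|x|/2$, so in this case
\[
  0\le C(x)\le2\gamma_0\|\gamma\|_{1;\R^d}\,(1+|x|/2)^{-\zeta}.
\]
Thus each hypothesis implies \ass{P} and \ass{A}.

(ii) The proof gives thresholds $E_0$ and $\sigma_0$ which do not depend on $a$.

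(iii) If $C$ decays exponentially, the proof also gives exponentially decaying
eigenfunctions; see Remark~\ref{expRem}.
\end{remarks}

\subsection{Three Textbook Results}

For a bounded open cube $\Lambda$ let $\Pi^2_\Lambda$ be the magnetic Dirichlet
Laplacian, defined by closing the form $\|\Pi f\|^2$ on $\Cc(\Lambda)$. It has an
orthonormal basis of eigenfunctions $e_1,e_2,\dots\in\RL^2(\Lambda)$ with
eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. These depend on
$\Lambda$ and $a$, but they are not random.

\begin{proposition}\label{textbook}
\begin{enumerate}
\item \textup{(Sobolev inequality, \cite[Sect.~5.6.1]{Eva10})} Every
  $g\in\Cc(\Lambda)$ satisfies
  $\|g\|_{d/(d-1);\Lambda}\le\|\nabla g\|_{1;\Lambda}$. For $d=1$ the norm on
  the left is the supremum norm.
\item \textup{(Diamagnetic inequality, see e.g.\ \cite{HuSi04})} Let
  $\Delta_\Lambda$ be the Dirichlet Laplacian and $t>0$. Then
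  $|\ee^{-t\Pi_\Lambda^2}f|\le\ee^{t\Delta_\Lambda}|f|$ for all
  $f\in\RL^2(\Lambda)$, and hence
  $\operatorname{Tr}\ee^{-t\Pi_\Lambda^2}\le\operatorname{Tr}\ee^{t\Delta_\Lambda}$.
\item \textup{(RAGE theorem, \cite[Thm.~5.8]{CyFr87})} Let $A$ be self-adjoint,
  $B$ bounded and $B(A-z)^{-1}$ compact for some non-real $z$. If $\varphi$ lies
  in the continuous subspace of $A$, then
  $T^{-1}\int_0^T\dd t\,\|B\ee^{-\ii tA}\varphi\|^2\to0$ as $T\to\infty$.
\end{enumerate}
\end{proposition}

Integrating the trace inequality in (ii) against $t^{d-1}\dd t$, we get for
every cube of edge length $l$
\begin{equation}\label{eigensum}
  \sum_{j=1}^\infty\lambda_j^{-d}\le(l/\pi)^{2d}\sum_{k\in\N^d}|k|^{-2d}<\infty,
  \qquad\N:=\{1,2,\dots\}.
\end{equation}

\section{Deterministic Resolvent Estimates}\label{detSec}

Throughout this section $z=E+\ii\eta$ with $E\in\R$ and $0<\eta\le1$. In
Subsection~\ref{locSec} we reduce local norms to scalar products, and in
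Subsection~\ref{avSec} we average scalar products over one coupling constant.

\subsection{A Local Energy Inequality}\label{locSec}

\begin{lemma}\label{locLemma}
Let $v$ be admissible, let $\Lambda$ be a bounded open cube, let
$\theta\in\Cc(\Lambda)$ be real and put $m:=16\,\|v\|_{d;\Lambda}^2$. If $E<0$,
$\varphi\in\RL^2(\R^d)$ and $\psi:=(H(v)-z)^{-1}\varphi$, then
\begin{equation}\label{locIneq}
  \|\theta\psi\|^2\le\frac{\|\theta\varphi\|^2}{E^2}
  +\frac{\|\psi\nabla\theta\|^2}{|E|}
  +\frac{m}{2|E|}\sum_{j:\,\lambda_j<m}|\langle\theta e_j,\psi\rangle|^2 .
\end{equation}
Moreover, the operator $\theta\,(H(v)-z)^{-1}$ is compact.
\end{lemma}

\begin{proof}
Both sides of \eqref{locIneq} are continuous in $\varphi$, and
$(H(v)-z)\Cc(\R^d)$ is dense. So we may assume $\psi\in\Cc(\R^d)$. Put
$f:=\theta\psi$. The product rule gives the IMS localization formula
\cite[Sect.~3.1]{CyFr87},
\[
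  \Re\langle\Pi(\theta^2\psi),\Pi\psi\rangle
  =\Re\langle\Pi f+\ii\psi\nabla\theta,\;\Pi f-\ii\psi\nabla\theta\rangle
  =\|\Pi f\|^2-\|\psi\nabla\theta\|^2 .
\]
We pair $(H(v)-z)\psi=\varphi$ with $\theta^2\psi$ and take real parts:
\begin{equation}\label{ims}
  \tfrac12\|\Pi f\|^2+|E|\,\|f\|^2
  =\Re\langle f,\theta\varphi\rangle+\tfrac12\|\psi\nabla\theta\|^2
  -\langle f,vf\rangle .
\end{equation}
Since $\nabla|f|^2=2\Im(\bar f\,\Pi f)$, H\"older's inequality and
Proposition~\ref{textbook}(i) yield
\[
  |\langle f,vf\rangle|
  \le\|v\|_{d;\Lambda}\,\bigl\|\nabla|f|^2\bigr\|_{1;\Lambda}
  \le2\|v\|_{d;\Lambda}\|f\|\,\|\Pi f\|
  \le\tfrac14\|\Pi f\|^2+\tfrac m4\|f\|^2 .
\]
Also $2|\langle f,\theta\varphi\rangle|\le|E|\,\|f\|^2+\|\theta\varphi\|^2/|E|$.
Inserting both bounds into \eqref{ims}, we find
\begin{equation}\label{energy}
  \tfrac12\|\Pi f\|^2+|E|\,\|f\|^2
  \le\frac{\|\theta\varphi\|^2}{|E|}+\|\psi\nabla\theta\|^2+\tfrac m2\|f\|^2 .
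\end{equation}
This implies \eqref{locIneq}, because
\[
  m\|f\|^2-\|\Pi f\|^2=\sum_j(m-\lambda_j)|\langle e_j,f\rangle|^2
  \le m\sum_{j:\,\lambda_j<m}|\langle\theta e_j,\psi\rangle|^2 .
\]
Finally, \eqref{energy} and $\|\psi\|\le\|\varphi\|/\eta$ bound
$\sum_j\lambda_j|\langle e_j,\theta\psi\rangle|^2$ by a constant times
$\|\varphi\|^2$. As $\lambda_j\to\infty$, the operator $\theta\,(H(v)-z)^{-1}$ is
a norm limit of operators of finite rank.
\end{proof}

\subsection{Averaging over One Coupling Constant}\label{avSec}

Let $A$ be a self-adjoint operator on $\RL^2(\R^d)$ and let $0<s<1/2$. We denote
the standard Cauchy and Gaussian measures on $\R$ by
\[
  \dd\nu(t):=\frac{\dd t}{\pi(1+t^2)},\qquad
  \dd\mu(t):=\frac{\ee^{-t^2/2}}{\sqrt{2\pi}}\,\dd t .
\]
The next lemma is classical. Its first bound is spectral averaging
\cite{SiWo86,CoHi94}, and its second is the Kolmogorov--Smirnov estimate for
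analytic functions with positive real part \cite[Thm.~3.2]{Dur70}. We prove the
two together.

\begin{lemma}\label{cauchyLemma}
Let $h$ be a bounded real function and $G_t:=(A+th^2-z)^{-1}$. Then all
$f,g\in\RL^2(\R^d)$ satisfy
\begin{align}
  \int\dd\nu(t)\;\eta\,\|G_thg\|^2&\le\|g\|^2,\label{av1}\\
  \int\dd\nu(t)\;|\langle hf,G_thg\rangle|^{2s}
  &\le\frac4{\cos(\pi s)}\,\|f\|^{2s}\|g\|^{2s}.\label{av2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $hg\ne0$. For $\Im t\le0$ the imaginary part of $A+th^2-z$ is
bounded and at most $-\eta$, so $G_t$ exists and $\|G_t\|\le1/\eta$. Hence
$F(t):=\langle hg,G_thg\rangle$ is bounded and analytic on the closed lower
half-plane, where
\begin{equation}\label{imF}
  \Im F(t)=\eta\,\|G_thg\|^2+|\Im t|\,\|hG_thg\|^2>0 .
\end{equation}
In particular $\|hG_{-\ii}hg\|^2\le|F(-\ii)|\le\|g\|\,\|hG_{-\ii}hg\|$, and so
$|F(-\ii)|\le\|g\|^2$. The imaginary part of Poisson's formula
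$\int\dd\nu\,F=F(-\ii)$ now gives \eqref{av1}.

By \eqref{imF} the principal power $(-\ii F)^{2s}$ is also bounded and analytic,
and its real part is at least $\cos(\pi s)|F|^{2s}$. Poisson's formula for this
function gives $\int\dd\nu\,|F|^{2s}\le\|g\|^{4s}/\cos(\pi s)$. It suffices to
prove \eqref{av2} for unit vectors $f,g$. By polarization,
$|\langle hf,G_thg\rangle|$ is then at most the sum of the four functions
$|F(t)|$ formed with the vectors $(g+\ii^kf)/2$, $k=0,1,2,3$, whose norms are at
most one. Since $2s<1$, the claim follows.
\end{proof}

To treat fractional and second moments at once we introduce
\begin{equation}\label{Phi}
  \Phi(\rho):=\rho^s+\eta\rho,\qquad\rho\ge0 .
\end{equation}
This function is increasing, and for $\rho,\rho',p\ge0$
\begin{equation}\label{Phiprop}
  \Phi(\rho+\rho')\le\Phi(\rho)+\Phi(\rho'),\qquad
  \Phi(p\rho)\le(p^s+p)\,\Phi(\rho).
\end{equation}

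\begin{lemma}[Decoupling]\label{decLemma}
Let $u\ge0$ be a bounded function, $\sigma>0$, $q>0$ and
$\|\varphi\|,\|f\|\le1$. Put $\psi_t:=(A+t\sigma u-z)^{-1}\varphi$. Then
\begin{equation}\label{dec}
  \int\dd\mu(t)\,(1+|t|^q)\,\Phi\bigl(|\langle f,u^{1/2}\psi_t\rangle|^2\bigr)
  \le c\,\bigl(1+\sigma\|u\|_\infty+\sigma^{-1}\bigr)
  \int\dd\mu(t)\,\|u^{1/2}\psi_t\|^{2s},
\end{equation}
where $c$ depends only on $q$ and $s$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{cauchyLemma} with $h:=(\sigma u)^{1/2}$. Fix $r\in[-1,1]$ and
put $g:=u^{1/2}\psi_r$. This vector does not depend on $t$, and the resolvent
equation gives
\[
  \langle f,u^{1/2}\psi_t\rangle=\langle f,g\rangle-(t-r)\langle hf,G_thg\rangle .
\]
Therefore $X(t):=|\langle f,u^{1/2}\psi_t\rangle|^2$ obeys
\begin{equation}\label{X1}
  X(t)\le3(1+t^2)\bigl(\|g\|^2+|\langle hf,G_thg\rangle|^2\bigr).
\end{equation}
Since $G_t$ is a normal operator for real $t$, we also have
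\begin{equation}\label{X2}
  X(t)=\sigma^{-1}|\langle G_t^*hf,\varphi\rangle|^2\le\sigma^{-1}\|G_thf\|^2 .
\end{equation}
The measure $\dd\tilde\mu:=(1+|t|^q)\,\dd\mu$ satisfies
$(1+t^2)\,\dd\tilde\mu\le c\,\dd\nu$. Hence
\begin{alignat*}{2}
  \textstyle\int\dd\tilde\mu\;X^s&\le c\,\|g\|^{2s}
    &\qquad&\text{by \eqref{X1} and \eqref{av2}},\\
  \textstyle\int\dd\tilde\mu\;\eta X&\le c\,(1+\sigma\|u\|_\infty)\,\|g\|^2
    &&\text{by \eqref{X1}, \eqref{av1} and }\|hf\|^2\le\sigma\|u\|_\infty,\\
  \textstyle\int\dd\tilde\mu\;\eta X&\le c\,\sigma^{-1}
    &&\text{by \eqref{X2} and \eqref{av1}}.
\end{alignat*}
We add the first line to the second if $\|g\|\le1$, and to the third if
$\|g\|>1$. In both cases the left-hand side of \eqref{dec} is at most
$c\,(1+\sigma\|u\|_\infty+\sigma^{-1})\,\|u^{1/2}\psi_r\|^{2s}$. It remains to
integrate over $r\in[-1,1]$ with respect to $\mu$.
\end{proof}

\section{Pure-Point Spectrum}\label{ppSec}

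For a length $\ell>0$ and $n\in\Z^d$ let $\chi_n$ be the indicator function of
$\Lambda_\ell(\ell n)$, so that $\sum_n\chi_n=1$ almost everywhere. The following
criterion is a continuum version of that of Graf \cite{Gra94}.

\begin{theorem}\label{ppThm}
Let $W$ be a jointly measurable random field whose realizations are almost
surely admissible, and let $E_0\in\R$. Suppose that for every unit vector
$\varphi\in\RL^2(\R^d)$ with compact support there is a summable function
$\beta$ on $\Z^d$ such that
\begin{equation}\label{ppAss}
  \eta\,\bbE\bigl\{\|\chi_n(H(W)-E-\ii\eta)^{-1}\varphi\|^2\bigr\}\le\beta(n)
\end{equation}
for all $n\in\Z^d$, $E\le E_0$ and $0<\eta\le1$. Then the spectrum of $H(W)$ is
almost surely only pure point in $]-\infty,E_0]$.
\end{theorem}

\begin{proof}
Fix such a $\varphi$ and a compact interval $I\subset\,]-\infty,E_0]$. Consider
first one admissible realization, with operator $H$ and resolvent
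$G:=(H-E-\ii\eta)^{-1}$. Let $\varphi=\varphi_{\mathrm p}+\varphi_{\mathrm c}$ be
the decomposition into the pure-point and the continuous part, and let
$\chi:=\sum_{|n|\le N}\chi_n$. For vectors $\phi$ depending on $E$ we use the norm
\[
  \av{\phi}:=\Bigl(\frac\eta\pi\int_I\dd E\;\|\phi(E)\|^2\Bigr)^{1/2}.
\]
By the spectral theorem, $\av{G\varphi_{\mathrm p}}\le1$ and
$\av{G\varphi_{\mathrm c}}\to\|1_I(H)\varphi_{\mathrm c}\|$ as $\eta\downarrow0$.
Plancherel's identity gives
\[
  \av{\chi G\varphi_{\mathrm c}}^2
  \le2\eta\int_0^\infty\dd t\;\ee^{-2\eta t}\,
  \|\chi\ee^{-\ii tH}\varphi_{\mathrm c}\|^2 .
\]
This tends to zero as $\eta\downarrow0$. Indeed,
Proposition~\ref{textbook}(iii) applies by the compactness in
Lemma~\ref{locLemma}, and Ces\`aro convergence implies Abel convergence. Now
$G\varphi_{\mathrm p}\perp G\varphi_{\mathrm c}$ and
$\av{\chi G\varphi}\le\av{G\varphi_{\mathrm p}}+\av{\chi G\varphi_{\mathrm c}}$,
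so that
\[
  \av{(1-\chi)G\varphi}^2
  =\av{G\varphi_{\mathrm c}}^2+\av{G\varphi_{\mathrm p}}^2-\av{\chi G\varphi}^2
  \ge\av{G\varphi_{\mathrm c}}^2-2\av{\chi G\varphi_{\mathrm c}}
  -\av{\chi G\varphi_{\mathrm c}}^2 .
\]
Letting $\eta\downarrow0$ along a fixed sequence, we obtain for every $N$
\[
  \|1_I(H)\varphi_{\mathrm c}\|^2
  \le\liminf_{\eta\downarrow0}\sum_{|n|>N}\av{\chi_nG\varphi}^2 .
\]
By Fatou's lemma and \eqref{ppAss} the right-hand side has expectation at most
$\pi^{-1}|I|\sum_{|n|>N}\beta(n)$, which tends to zero as $N\to\infty$. Thus
$1_I(H)\varphi_{\mathrm c}=0$ almost surely. We conclude by letting $\varphi$ run
through a countable total set and $I$ through the intervals $[E_0-k,E_0]$,
$k\in\N$.
\end{proof}

\section{Proof of the Main Theorem \ref{maintheo}}\label{proofSec}

From now on $V$ is a Gaussian random potential with the properties \ass{P} and
\ass{A}. We fix $s$ with $d/\zeta<s<1/2$ and define $\Phi$ by \eqref{Phi}. Low
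energies and weak disorder are covered together by the parameter
\begin{equation}\label{Gamma}
  \Gamma(\sigma,E_0):=\sigma^{2d}(\sigma+\sigma^{-1})(\kappa^s+\kappa),
  \qquad\kappa:=\sigma^2/|E_0| .
\end{equation}

\begin{theorem}\label{momThm}
For every $E_1<0$ there are $\ell>0$ and $\delta>0$ with the following property.
Let $\sigma>0$ and $E_0\le E_1$ satisfy $\Gamma(\sigma,E_0)\le\delta$, and let
$\varphi$ be a unit vector with compact support. Then there is a summable
function $\beta$ on $\Z^d$ such that
\[
  \bbE\bigl\{\Phi\bigl(\|\chi_n(H(\sigma V)-E-\ii\eta)^{-1}\varphi\|^2\bigr)\bigr\}
  \le\beta(n)
\]
for all $n\in\Z^d$, $E\le E_0$ and $0<\eta\le1$.
\end{theorem}

Before proving this bound we deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{maintheo}]
For (i) take $E_1=-1$ and note that $\Gamma(\sigma,E_0)\to0$ as $E_0\to-\infty$.
For (ii) take $E_1=E_0$ and note that $\Gamma(\sigma,E_0)\to0$ as
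$\sigma\downarrow0$. Since $\eta\rho\le\Phi(\rho)$, Theorem~\ref{momThm} supplies
the hypothesis of Theorem~\ref{ppThm} for $W=\sigma V$ in both cases.
\end{proof}

\subsection{Controlling Fluctuations and Correlations}

In the rest of the paper $\psi:=(H(\sigma V)-E-\ii\eta)^{-1}\varphi$, where
$\varphi$ is a non-random unit vector and $0<\eta\le1$. The letter $c$ denotes
positive finite constants which depend only on $d$, $C$, $s$ and $\ell$ and may
change from line to line. The even function
\[
  w(k):=\sup\{C(y):y\in\Lambda_{4\ell}(\ell k)\},\qquad k\in\Z^d,
\]
satisfies $\sum_kw(k)^s<\infty$, by \ass{A} and $s\zeta>d$.

\begin{lemma}\label{gaussLemma}
Let $n\in\Z^d$, $\Lambda:=\Lambda_{3\ell}(\ell n)$ and $q:=2d+2$. Then every
non-random $e\in\RL^2(\Lambda)$ with $\|e\|\le1$ satisfies
\begin{equation}\label{gaussDec}
  \bbE\bigl\{\bigl(1+\|V\|_{d;\Lambda}^q\bigr)\,
  \Phi\bigl(|\langle e,\psi\rangle|^2\bigr)\bigr\}
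  \le c\,(\sigma+\sigma^{-1})\sum_{k\in\Z^d}w(k-n)^s\,
  \bbE\bigl\{\|\chi_k\psi\|^{2s}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y:=\int_\Lambda\dd^dy\,V(y)$. By H\"older's inequality,
\[
  \|V\|_{d;\Lambda}^q\le c\int_\Lambda\dd^dx\;|V(x)|^q
  \le c\int_\Lambda\dd^dx\;\bigl(|Y|^q+|Y+V(x)|^q\bigr).
\]
By Tonelli's theorem it is therefore enough to prove \eqref{gaussDec} with
$|Z|$ in place of $\|V\|_{d;\Lambda}$, where $Z=Y$ or $Z=Y+V(x)$, uniformly in
$x\in\Lambda$.

The covariance $\bbE\{ZV(y)\}$ equals $\int_\Lambda\dd^dy'\,C(y-y')$, plus
$C(y-x)$ in the second case. Since $C$ is non-negative, and at least $C(0)/2$
near the origin, this covariance lies between $1/c$ and $c$ for $y\in\Lambda$.
Hence also $1/c\le\bbE\{Z^2\}\le c$. Define
\[
  \xi:=Z\big/\sqrt{\bbE\{Z^2\}},\qquad u(y):=\bbE\{\xi V(y)\},\qquad
  U:=V-\xi u .
\]
Then $\|u\|_\infty\le C(0)^{1/2}$ and
\begin{equation}\label{ubounds}
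  u\ge1/c\ \text{ on }\Lambda,\qquad
  0\le u\le c\,w(k-n)\ \text{ on }\Lambda_\ell(\ell k)\text{ for all }k\in\Z^d .
\end{equation}
The variable $\xi$ has law $\mu$. It is jointly Gaussian with $U$ and
uncorrelated with it, and hence independent of $U$. Moreover $\sigma U$ is almost
surely admissible, and $H(\sigma V)=H(\sigma U)+\xi\sigma u$.

By \eqref{ubounds} we can write $e=u^{1/2}f$ with $\|f\|\le c$. We condition on
$U$ and apply Lemma~\ref{decLemma} with $A=H(\sigma U)$, using \eqref{Phiprop} to
normalize $f$. Averaging over $U$ then gives
\[
  \bbE\bigl\{(1+|Z|^q)\,\Phi\bigl(|\langle e,\psi\rangle|^2\bigr)\bigr\}
  \le c\,(\sigma+\sigma^{-1})\,\bbE\bigl\{\|u^{1/2}\psi\|^{2s}\bigr\}.
\]
Finally, $\|u^{1/2}\psi\|^{2s}\le c\sum_kw(k-n)^s\|\chi_k\psi\|^{2s}$ by
\eqref{ubounds} and the subadditivity of $\rho\mapsto\rho^s$.
\end{proof}

\subsection{Proof of Theorem \ref{momThm}}

\begin{proof}[Proof of Theorem \ref{momThm}]
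Choose $\theta\in\Cc(\Lambda_3(0))$ with $0\le\theta\le1$ and $\theta=1$ on
$\Lambda_1(0)$, and put $\theta_n(x):=\theta(x/\ell-n)$. We fix $\ell$ so large
that
\begin{equation}\label{ell}
  \varepsilon:=\frac{\|\nabla\theta\|_\infty^2}{\ell^2|E_1|}
  \qquad\text{satisfies}\qquad3^d(\varepsilon^s+\varepsilon)\le\frac14 .
\end{equation}
Let $E\le E_0\le E_1$. We derive a closed inequality for
\[
  \alpha(n):=\bbE\bigl\{\Phi\bigl(\|\chi_n\psi\|^2\bigr)\bigr\}.
\]
Apply Lemma~\ref{locLemma} to $v=\sigma V$, the cube
$\Lambda=\Lambda_{3\ell}(\ell n)$ and the function $\theta_n$. With
$M:=\|V\|_{d;\Lambda}$ we have $m=16\sigma^2M^2$, and so
\begin{equation}\label{step}
  \|\chi_n\psi\|^2\le\frac{\|\theta_n\varphi\|^2}{E_1^2}
  +\varepsilon\sum_{|k-n|_\infty\le1}\|\chi_k\psi\|^2+S,
  \qquad
  S:=8\kappa M^2\sum_{j:\,\lambda_j<m}|\langle\theta_ne_j,\psi\rangle|^2 .
\end{equation}
In the last sum $1\le(m/\lambda_j)^d$. Together with \eqref{Phiprop} this gives
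\[
  \Phi(S)\le c\,\sigma^{2d}(\kappa^s+\kappa)\,\bigl(1+M^{2d+2}\bigr)
  \sum_{j=1}^\infty\lambda_j^{-d}\,
  \Phi\bigl(|\langle\theta_ne_j,\psi\rangle|^2\bigr).
\]
The functions $\theta_ne_j$ are non-random and have norm at most one. Hence
Lemma~\ref{gaussLemma} applies to each term, and by \eqref{eigensum} and
\eqref{Gamma}
\begin{equation}\label{ES}
  \bbE\{\Phi(S)\}\le c_1\,\Gamma(\sigma,E_0)\sum_{k\in\Z^d}w(k-n)^s\,\alpha(k),
\end{equation}
where $c_1$ depends only on $d$, $C$, $s$ and $\ell$.

Put $\delta:=\bigl(4c_1\sum_kw(k)^s\bigr)^{-1}$ and suppose
$\Gamma(\sigma,E_0)\le\delta$. We apply $\Phi$ to \eqref{step}, take expectations
and use \eqref{Phiprop} and \eqref{ES}. The result is the convolution inequality
\begin{equation}\label{conv}
  \alpha\le b+K*\alpha
\end{equation}
on $\Z^d$, with
\[
  b(n):=\Bigl(\frac{\|\theta_n\varphi\|}{|E_1|}\Bigr)^{2s}
  +\Bigl(\frac{\|\theta_n\varphi\|}{|E_1|}\Bigr)^{2},\qquad
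  K(k):=(\varepsilon^s+\varepsilon)\,1_{\{|k|_\infty\le1\}}+c_1\delta\,w(k)^s .
\]
Neither $b$ nor $K$ depends on $E$ or $\eta$. The function $b$ has finite
support, and $\sum_kK(k)\le1/2$ by \eqref{ell} and the choice of $\delta$.
Furthermore $\alpha\le\Phi(\eta^{-2})$, because $\|\psi\|\le1/\eta$. Iterating
\eqref{conv} $N$ times therefore gives
\[
  \alpha\le\sum_{j=0}^{N-1}K^{*j}*b+2^{-N}\,\Phi(\eta^{-2}).
\]
We let $N\to\infty$ and obtain the theorem with
$\beta:=\sum_{j\ge0}K^{*j}*b$, for which
$\sum_n\beta(n)\le2\sum_nb(n)<\infty$.
\end{proof}

\begin{remark}\label{expRem}
Suppose in addition that $C$ decays exponentially. Then so does $K$. Hence
$\sum_kK(k)\,\ee^{\tau|k|}<1$ for some $\tau>0$, and thus
$\sum_n\beta(n)\,\ee^{\tau|n|}<\infty$. In the notation of the proof of
Theorem~\ref{ppThm}, let $P_\lambda$ be the eigenprojection of $H$ at a point
$\lambda$ of $I=[E_0-k,E_0]$. For $E=\lambda+\eta y$ one has
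$\eta\,G\varphi\to-(y+\ii)^{-1}P_\lambda\varphi$ as $\eta\downarrow0$. Fatou's
lemma in the variable $y$ therefore gives
\[
  \|\chi_nP_\lambda\varphi\|^2\le2\liminf_{\eta\downarrow0}\,\av{\chi_nG\varphi}^2 .
\]
The right-hand side does not depend on $\lambda$ and has expectation at most
$2|I|\beta(n)/\pi$. So almost surely
$\sum_n\ee^{\tau|n|}\|\chi_nP_\lambda\varphi\|^2<\infty$ for all $\lambda\le E_0$
and all $\varphi$ in a countable total set. By the Gram--Schmidt procedure, every
eigenspace with $\lambda\le E_0$ has an orthonormal basis of functions which
decay exponentially in this sense.
\end{remark}

\end{document}
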